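\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\LL}{\mathbb{L}^2}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\ip}[1]{\langle #1\rangle}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lme}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{coro}{Corollary}
\newtheorem{dfi}{Definition}
\theoremstyle{remark}
\newtheorem{assu}{Assumption}
\newtheorem{rmk}{Remark}

\title{Sharp conditions for the Hoeffding decomposition\\ of models with dependent inputs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hoeffding's decomposition splits a function of $d$ random inputs into main effects and interactions. Il Idrissi, Bousquet, Gamboa, Iooss and Loubes extended it to dependent inputs, assuming that a $2^d\times 2^d$ matrix of angles, the Feshchenko matrix, is positive definite. We determine how far this assumption can be relaxed. We first give a necessary and sufficient condition that is valid for arbitrary inputs. We then show that the weakest open sufficient condition on the Feshchenko matrix is the positive definiteness of one $d\times d$ submatrix. When this holds, we prove an optimal determinantal bound for every interaction. When it fails, we construct inputs for which the decomposition fails and whose Feshchenko matrix is the same, up to arbitrarily small changes of its zero entries. Next, we prove that inputs with a log-concave density admit the decomposition if and only if none of the angles is degenerate. This covers every non-degenerate Gaussian copula. Finally, an explicit example shows that this last equivalence is false for general positive densities.
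\end{abstract}

\section{Introduction}

Consider random inputs $X=(X_1,\dots,X_d)$, a square-integrable output $G(X)$, and the index set $D=\{1,\dots,d\}$. For independent inputs, Hoeffding \cite{Hoeffding} obtained the unique representation
\begin{equation}\label{eq:hdmr}
G(X)=\sum_{A\subseteq D}G_A(X_A),\qquad \E\big[G_A(X_A)\mid X_B\big]=0\ \text{ whenever } B\subsetneq A,
\end{equation}
with square-integrable summands. Variance-based sensitivity indices and many explanation methods are built on it. The constraints in \eqref{eq:hdmr} make sense for any law of $X$, and we call $X$ \emph{decomposable} if every square-integrable output has exactly one such representation.

Several sufficient conditions for decomposability are known. Following Stone \cite{Stone} and Hooker \cite{Hooker}, Chastaing, Gamboa and Prieur \cite{CGP} bound the joint density from below by products of its marginals, which excludes correlated Gaussian vectors. Ferrere et al.\ give explicit bases for categorical inputs \cite{FerrereCat} and for densities bounded above and below on a box \cite{FerrereCont}. The main theorem of Il Idrissi et al.\ \cite{IBGIL} needs no density. It assumes \emph{non-perfect functional dependence}, together with the positive definiteness of the $2^d\times2^d$ \emph{Feshchenko matrix} $\Delta$ of the inputs. The second assumption is demanding: for ten positively equicorrelated Gaussian inputs, it forces the correlation to be less than $1/243$ (see Section~\ref{sec:obs}). Kuskova, Zaytsev and Coppedge \cite{KZC} recently showed that it can fail for three Gaussian inputs with a single correlated pair. They ask whether the decomposition exists in that example, and which necessary and sufficient condition should replace the assumption (their problems (O1) and (O4)).

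Two results from other fields already go beyond \cite{IBGIL}. Building on \cite{DJ,Kassabov}, Grinbaum-Reizis and Oppenheim \cite[Theorem~2.6]{GRO} proved a decomposition theorem for subspaces of a Hilbert space. Applied to random inputs, it shows that $\Delta$ may be replaced by a $d\times d$ principal submatrix $\Gamma$. Hartz \cite{Hartz} proved that finite sums of Fock spaces over finite-dimensional subspaces are closed. Through the Wiener chaos, this gives the existence of \eqref{eq:hdmr} for Gaussian vectors.

We establish the following results.
\begin{enumerate}
\item Arbitrary inputs are decomposable if and only if certain higher-order maximal correlations $\rho_A$, $A\subseteq D$, are all less than one (Theorem~\ref{thm:exact}). This criterion is elementary. It answers (O4) and organizes the other proofs.
\item Assume non-perfect functional dependence. If $\Gamma$ is positive definite, then
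\[
1-\rho_A^2\ \ge\ \frac{\det\Gamma}{\det\Gamma_A\,\det\Gamma_{D\setminus A}},
\]
and this is optimal for every $\Gamma$ and every $A$. If $\Gamma$ is not positive definite, the other entries of $\Delta$ do not help: there are non-decomposable inputs with the same Feshchenko matrix, exactly when $\Gamma$ has no zero entry, and up to an arbitrarily small error otherwise (Theorem~\ref{thm:main}).
\item Inputs with a log-concave density are decomposable if and only if no entry of $\Delta$ equals $-1$ (Theorem~\ref{thm:lc}). No definiteness, smoothness or rectangular support is required. In particular, (O1) has a positive answer in every dimension, for every invertible covariance matrix, and for every potential whose Hessian is bounded above and below by positive constants.
\end{enumerate}

Section~\ref{sec:prel} sets up the framework. Section~\ref{sec:main} proves the first two results, and Section~\ref{sec:lc} the third. Section~\ref{sec:obs} draws consequences and makes comparisons with earlier conditions. Section~\ref{sec:ex} presents a model that has no decomposition although all angles are non-degenerate. Section~\ref{sec:disc} lists what remains open.

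\section{Framework and preliminaries}\label{sec:prel}

Throughout, $d\ge2$, and braces around singletons are omitted. For a matrix $M$, we write $M_A$ for its principal submatrix indexed by $A$, with $\det M_\emptyset=1$. For closed subspaces $K\subseteq H$, we write $H\ominus K=H\cap K^\perp$.

\subsection{Random inputs and their subspaces}

Each $X_i$ takes its values in a standard Borel space. Let $\sigma_A$ be the $\sigma$-algebra generated by $X_A=(X_i)_{i\in A}$ and the null sets. Let $H_A=\LL(\sigma_A)$, and let $\E_A$ be the conditional expectation given $\sigma_A$. For $A\subseteq B\subseteq D$, set
\[
N_A^B=\overline{\sum_{i\in A}H_{B\setminus i}},\qquad V_A=H_A\ominus N_A^A .
\]
The constraints in \eqref{eq:hdmr} say that $G_A\in V_A$. By induction on $|A|$, the sum $\sum_{B\subseteq A}V_B$ is dense in $H_A$. Hence the $V_A$ are the subspaces of \cite{IBGIL}, and $X$ is decomposable exactly when $H_D$ is the algebraic direct sum $\bigoplus_{A\subseteq D}V_A$.

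\begin{lme}\label{lme:stab}
The inputs are decomposable if and only if there is $\kappa<\infty$ such that
\begin{equation}\label{eq:stab}
\sum_{A\subseteq D}\norm{G_A}\le\kappa\,\Big\lVert\sum_{A\subseteq D}G_A\Big\rVert\qquad\text{for all }G_A\in V_A.
\end{equation}
In that case $H_A=\bigoplus_{B\subseteq A}V_B$ for every $A$.
\end{lme}
\begin{proof}[Proof of Lemma~\ref{lme:stab}]
The summation map $\prod_AV_A\to H_D$ is bounded and has dense range. It is therefore bijective if and only if it is bounded below. Under \eqref{eq:stab}, each sum $\sum_{B\subseteq A}V_B$ is direct and closed, and it is dense in $H_A$.
\end{proof}

\subsection{Angles between subspaces}

For closed subspaces $H,K$ of a Hilbert space, the cosines of Dixmier's and Friedrichs' angles are
\begin{gather*}
c_0(H,K)=\sup\{\ip{u,v}:u\in H,\ v\in K,\ \norm u\le1,\ \norm v\le1\},\\
c(H,K)=c_0\big(H\ominus(H\cap K),\,K\ominus(H\cap K)\big).
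\end{gather*}
We use the classical identity $c(H,K)=c(H^\perp,K^\perp)$ \cite{Deutsch}. By splitting off the components in $H\cap K$, one also sees that for $u\in H$ and $v\in K$,
\begin{equation}\label{eq:bal}
u-v\perp H\cap K\quad\Longrightarrow\quad\ip{u,v}\ge-c(H,K)\norm u\norm v .
\end{equation}
The \emph{maximal correlation} of two random elements is the value of $c_0$ on their spaces of centered square-integrable functions. For a Gaussian pair of real variables, it is the absolute value of the correlation \cite{Gebelein}.

\subsection{Feshchenko matrix}

For $A,B\subseteq D$, let
\[
r(A,B)=c_0(H_A\ominus H_{A\cap B},\,H_B\ominus H_{A\cap B})=\norm{\E_A\E_B-\E_{A\cap B}} .
\]
Equivalently, $r(A,B)$ is the least $r\ge0$ such that
\begin{equation}\label{eq:r}
\dist(f,H_B)^2\ge(1-r^2)\dist(f,H_{A\cap B})^2\qquad\text{for all }f\in H_A .
\end{equation}

\begin{assu}[Non-perfect functional dependence \cite{IBGIL}]\label{a1}
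For all $A,B\subseteq D$, one has $H_A\cap H_B=H_{A\cap B}$.
\end{assu}

This assumption depends only on the null sets of the law of $X$, so it holds whenever that law is equivalent to a product measure. If it holds, then $r(A,B)=c(H_A,H_B)$. If it fails, then some $r(A,B)$ equals $1$.

\begin{dfi}[Feshchenko matrix and its reduction]
The Feshchenko matrix $\Delta$ is indexed by the subsets of $D$. It has unit diagonal, and $\Delta(A,B)=-c(H_A,H_B)$ for $A\ne B$. The \emph{reduced} Feshchenko matrix is the $d\times d$ matrix $\Gamma$ with entries $\Gamma_{ij}=\Delta(D\setminus i,D\setminus j)$.
\end{dfi}

The main theorem of \cite{IBGIL} states that $X$ is decomposable if Assumption~\ref{a1} holds and $\Delta$ is positive definite.

\subsection{Conditioning and stacking}

The next two lemmas are standard. The second rests on Witsenhausen's tensorization argument \cite{Wits}.

\begin{lme}\label{lme:cond}
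Let $R\subseteq D$, let $P_z$ be the conditional law of $X_{D\setminus R}$ given $X_R=z$, and let $H^z_K\subseteq\LL(P_z)$ consist of the functions of $x_K$. For a family $\mathcal K$ of subsets of $D\setminus R$ and $f(X)\in H_D$,
\[
\dist\Big(f(X),\sum_{K\in\mathcal K}H_{K\cup R}\Big)^2=\int\dist\Big(f(z,\cdot),\sum_{K\in\mathcal K}H_K^z\Big)^2\,\Prob(X_R\in dz).
\]
Moreover, $r(A,B)$ is the essential supremum over $z$ of the maximal correlation of $X_{A\setminus B}$ and $X_{B\setminus A}$ given $X_{A\cap B}=z$.
\end{lme}
\begin{proof}[Proof of Lemma~\ref{lme:cond}]
The inequality $\ge$ is clear. Simple functions of $x_K$ with rational values, built on a countable generating algebra, are dense in $H_K^z$ for every $z$. Enumerate the sums over $\mathcal K$ of such functions as $g_1,g_2,\dots$ For each $z$, select the first of $g_1,\dots,g_n$ that is closest to $f(z,\cdot)$. This defines an element of $\sum_KH_{K\cup R}$, and dominated convergence as $n\to\infty$ gives $\le$.

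Now take $R=A\cap B$. If the analogue of \eqref{eq:r} holds under almost every $P_z$, then integration gives \eqref{eq:r}. For the converse, apply \eqref{eq:r} to $\mathbf 1_F(X_R)g(X_{A\setminus B})$, where $F$ is any measurable set and $g$ ranges over the countable family above.
\end{proof}

\begin{lme}\label{lme:stack}
Let $X^{(1)},X^{(2)},\dots$ be a finite or infinite sequence of independent $d$-tuples of inputs, called layers. Define their \emph{stack} $X$ by $X_i=(X_i^{(n)})_n$. Then $r(A,B)=\sup_nr^{(n)}(A,B)$ and $V_A^{(n)}\subseteq V_A$. If every layer satisfies Assumption~\ref{a1}, then so does $X$.
\end{lme}
\begin{proof}[Proof of Lemma~\ref{lme:stack}]
On functions of $X^{(n)}$, the operator $\E_A$ acts as $\E_A^{(n)}$, which gives the inclusion. For two layers, $\E_A=\E_A^{(1)}\otimes\E_A^{(2)}$. Write $\E_A^{(n)}\E_B^{(n)}=P_n+S_n$ with $P_n=\E^{(n)}_{A\cap B}$, so that $P_nS_n=S_nP_n=0$. Then
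\[
\E_A\E_B-\E_{A\cap B}=P_1\otimes S_2+S_1\otimes P_2+S_1\otimes S_2 .
\]
This operator is block diagonal, with norm $\max(\norm{S_1},\norm{S_2})$. By von Neumann's alternating projection theorem, Assumption~\ref{a1} says that the powers of $\E_A\E_B$ converge strongly to $\E_{A\cap B}$, and this passes to tensor products. Finite stacks follow by induction. Infinite stacks follow because the conditional expectation given the first $n$ layers commutes with every $\E_A$ and converges strongly to the identity.
\end{proof}

\section{Generalized Hoeffding decomposition}\label{sec:main}

We first characterize decomposability. We then determine what the Feshchenko matrix can say about it.

\subsection{Non-degenerate interactions}

\begin{dfi}[Maximal interaction correlation]
For $A\subseteq D$, let $\rho_A=c_0(V_A,N_A^D)$.
\end{dfi}

Thus $\rho_A$ measures how well a pure interaction of $X_A$ can be imitated by a sum of functions that each omit one input of $A$. For instance, $\rho_{\{i\}}$ is the maximal correlation of $X_i$ and $X_{D\setminus i}$. Since $N_A^A\subseteq N_A^D$, the number $\rho_A$ is the least $\rho\ge0$ such that
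\begin{equation}\label{eq:rho}
\dist(f,N_A^D)^2\ge(1-\rho^2)\dist(f,N_A^A)^2\qquad\text{for all }f\in H_A .
\end{equation}

\begin{thm}[Exact criterion]\label{thm:exact}
The inputs are decomposable if and only if $\rho_A<1$ for every $A\subseteq D$. In that case $r(A,B)<1$ for all $A,B$, and in particular Assumption~\ref{a1} holds.
\end{thm}
\begin{proof}[Proof of Theorem~\ref{thm:exact}]
The space $N_A^D$ is the closure of $\sum_{B\not\supseteq A}V_B$. Hence \eqref{eq:stab} gives $\norm f\le\kappa\dist(f,N_A^D)$ for $f\in V_A$, so that $\rho_A<1$.

Conversely, let $G=\sum_BG_B$ with $G_B\in V_B$. Since $G-\sum_{B\supsetneq A}G_B\in G_A+N_A^D$,
\begin{equation}\label{eq:rec}
\sqrt{1-\rho_A^2}\,\norm{G_A}\le\norm G+\sum_{B\supsetneq A}\norm{G_B}.
\end{equation}
If every $\rho_A$ is less than $1$, downward induction on $|A|$ yields \eqref{eq:stab}.

Finally, let $X$ be decomposable, $f\in H_A$ and $g\in H_B$. The components of $f$ and of $f-g$ indexed by sets not contained in $B$ coincide. Thus $\dist(f,H_{A\cap B})\le\kappa\norm{f-g}$, and $r(A,B)<1$.
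\end{proof}

\subsection{The weakest assumption on the Feshchenko matrix}

\begin{thm}[Optimal angle criterion]\label{thm:main}
Suppose that $X$ satisfies Assumption~\ref{a1}.
\begin{enumerate}
\item[(a)] If $\Gamma$ is positive definite, then $X$ is decomposable and, for every $A\subseteq D$,
\begin{equation}\label{eq:det}
1-\rho_A^2\ \ge\ \frac{\det\Gamma}{\det\Gamma_A\,\det\Gamma_{D\setminus A}} .
\end{equation}
\item[(b)] If $\Gamma$ is positive definite, there are vector-valued Gaussian inputs that satisfy Assumption~\ref{a1}, have the same matrix $\Gamma$, and achieve equality in \eqref{eq:det} for all $A$.
\item[(c)] If $\Gamma$ is not positive definite and $\varepsilon>0$, there are inputs $X'$ that satisfy Assumption~\ref{a1} and are not decomposable, and whose Feshchenko matrix $\Delta'$ agrees with $\Delta$ at every non-zero entry of $\Delta$ and has its other entries in $[-\varepsilon,0]$. If $\Gamma$ has no zero entry, one can take $\Delta'=\Delta$.
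\end{enumerate}
\end{thm}

By (c), under Assumption~\ref{a1}, any open condition on $\Delta$ that guarantees decomposability implies that $\Gamma$ is positive definite.

\begin{rmk}
Decomposability in (a) also follows from \cite[Theorem~2.6]{GRO}, and the case $|A|=1$ of \eqref{eq:det} from \cite[Theorem~5.1]{Kassabov}. Sharpness examples for related criteria on abstract subspaces are given in \cite{Kassabov,Feshchenko}. What is added here is \eqref{eq:det} for interactions of every order, together with (b) and (c). In (c), the subspaces must come from random inputs, and all of $\Delta$ is prescribed.
\end{rmk}

\subsection{Proof of the main result}

Two preliminary results are needed, both under Assumption~\ref{a1}. Say that a positive definite matrix $M$ indexed by $B\subseteq D$ \emph{controls} $B$ if
\[
r(B\setminus i,B\setminus j)\le m_{ij}:=-M_{ij}/\sqrt{M_{ii}M_{jj}}\qquad\text{for all }i\ne j\text{ in }B.
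\]
The first result is Kassabov's inequality for three subspaces \cite[Section~4]{Kassabov}, for which we include a proof. The second is an argument in the style of Garland \cite{Garland}.

\begin{lme}\label{lme:schur}
If $M$ controls $B$ and $k\in B$, then the Schur complement $(M_{ij}-M_{ik}M_{kj}/M_{kk})_{i,j\ne k}$ controls $B\setminus k$.
\end{lme}
\begin{proof}[Proof of Lemma~\ref{lme:schur}]
Relabel so that the indices involved are $1$, $2$ and $k=3$. Let $L_i=H_{B\setminus i}$, $K_i=L_i^\perp$ and $Z=L_1\cap L_2\cap L_3$. We must show that
\[
c(L_1\cap L_3,L_2\cap L_3)\le m:=\frac{m_{12}+m_{13}m_{23}}{\sqrt{(1-m_{13}^2)(1-m_{23}^2)}} .
\]
The Schur complement is positive definite, so $m<1$.

Let $P$ be the orthogonal projector onto $L_3$. The map $(v_1,v_2)\mapsto P(v_1+v_2)$, defined on $K_1\times K_2$, has dense range in $L_3\ominus Z$. For $F$ in this range, take the preimage $(v_1,v_2)$ that is orthogonal to the kernel. Then $v_i\perp K_i\cap K_3$ and $v_1-v_2\perp K_1\cap K_2$. Put $w_i=Pv_i$. Since $c(K_i,K_j)=c(L_i,L_j)$, we have $\norm{v_i-w_i}\le m_{i3}\norm{v_i}$, and \eqref{eq:bal} gives
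\[
\ip{w_1,w_2}=\ip{v_1,v_2}-\ip{v_1-w_1,v_2-w_2}\ge-(m_{12}+m_{13}m_{23})\norm{v_1}\norm{v_2}\ge-m\norm{w_1}\norm{w_2}.
\]
Thus $F=w_1+w_2$, with $w_i\perp L_i\cap L_3$ and $\norm F^2\ge(1-m)(\norm{w_1}^2+\norm{w_2}^2)$. Pairing $f\in L_3$ with all such $F$ yields
\[
(1-m)\dist(f,Z)^2\le\dist(f,L_1\cap L_3)^2+\dist(f,L_2\cap L_3)^2 .
\]
Take $f=x_1+x_2$, where the $x_i\in(L_i\cap L_3)\ominus Z$ are unit vectors with $\gamma=\ip{x_1,x_2}\ge0$. Then $(1-m)(2+2\gamma)\le2(1-\gamma^2)$, that is, $\gamma\le m$.
\end{proof}

\begin{lme}\label{lme:step}
If $M$ controls $B$, $j\in B$ and $A\subseteq B\setminus j$, then for every $f\in H_{B\setminus j}$,
\[
\dist(f,N_A^B)^2\ge\frac{\det M_{A\cup j}}{M_{jj}\det M_A}\,\dist(f,N_A^{B\setminus j})^2 .
\]
\end{lme}
\begin{proof}[Proof of Lemma~\ref{lme:step}]
Let $g_j=f$, let $g_i\in H_{B\setminus i}$ for $i\in A$, and let $F=\sum_{i\in A\cup j}g_i$. In the Hilbert space $\prod_{i\in A\cup j}H_{B\setminus i}$, consider the tuples with some $z\in H_{B\setminus\{i,l\}}$ in position $i$, with $-z$ in position $l\neq i$, and with $0$ elsewhere. Let $(g_i')$ be the projection of $(g_i)$ onto the orthogonal complement of all these tuples. Then
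\[
\sum_ig_i'=F,\qquad g_j'-f\in N_A^{B\setminus j},\qquad g_i'-g_l'\perp H_{B\setminus i}\cap H_{B\setminus l}\quad(i\ne l).
\]
Set $a_i=\norm{g_i'}/\sqrt{M_{ii}}$. Applying \eqref{eq:bal} and then minimizing over $(a_i)_{i\in A}$, we get
\[
\norm F^2\ge a^\top M_{A\cup j}\,a\ge\frac{\det M_{A\cup j}}{\det M_A}\,a_j^2 .
\]
It remains to note that $M_{jj}a_j^2\ge\dist(f,N_A^{B\setminus j})^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\textbf{Part (a).} For $B\subseteq D$, let $\Gamma^B=((\Gamma^{-1})_B)^{-1}$ be the Schur complement of $\Gamma$ on $B$. By Lemma~\ref{lme:schur} and induction, $\Gamma^B$ controls $B$. For $M=\Gamma^B$, the constant in Lemma~\ref{lme:step} equals $\det(\Gamma^{B\setminus j})_A/\det(\Gamma^B)_A$. Let $f\in H_A$, and remove the elements of $D\setminus A$ one at a time. The constants telescope:
\[
\dist(f,N_A^D)^2\ge\frac{\det\Gamma^A}{\det\Gamma_A}\dist(f,N_A^A)^2 .
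\]
Since $\det\Gamma^A=\det\Gamma/\det\Gamma_{D\setminus A}$, this is \eqref{eq:det}. Theorem~\ref{thm:exact} gives decomposability.

\medskip
\textbf{Part (b).} Take as inputs the columns $Z_1,\dots,Z_d$ of a $d\times d$ matrix with independent $\mathcal N(0,\Gamma^{-1})$ rows. Within a row, the correlation of entries $i$ and $j$ given the others is $-\Gamma_{ij}$. By Lemmas~\ref{lme:cond} and~\ref{lme:stack}, the reduced Feshchenko matrix of $Z$ is $\Gamma$.

Let $|A|=k\ge1$, and let $f$ be the minor formed by the first $k$ rows and the columns in $A$. For $i\in A$, conditioning on $Z_{A\setminus i}$ replaces column $i$ by a linear combination of the other columns in $A$. Hence $f\in V_A$. Let $f'$ be the same minor computed from the residuals $Z_i-\E[Z_i\mid Z_{D\setminus A}]$, $i\in A$. By multilinearity, $f-f'\in N_A^D$.

A $k\times k$ matrix with independent $\mathcal N(0,S)$ rows has mean squared determinant $k!\det S$. The rows of residuals have covariance $(\Gamma_A)^{-1}$. Therefore
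\[
1-\rho_A^2\le\frac{\norm{f'}^2}{\norm f^2}=\frac{1}{\det\Gamma_A\,\det(\Gamma^{-1})_A}=\frac{\det\Gamma}{\det\Gamma_A\,\det\Gamma_{D\setminus A}} .
\]

\medskip
\textbf{Part (c).} We may assume that $\varepsilon$ is smaller than the modulus of every non-zero entry of $\Delta$. Fix $\eta>0$. We construct finitely valued inputs $W$, with full support, such that:
\begin{enumerate}
\item[(i)] $r_W(A,B)=0$ if $A\cup B\ne D$;
\item[(ii)] $r_W(D\setminus i,D\setminus j)\le\max(|\Gamma_{ij}|,\varepsilon)$ for $i\neq j$, and $r_W(A,B)\le\varepsilon$ for all other pairs;
\item[(iii)] there are $u_i\in V_{D\setminus i}$ with $\sum_i\norm{u_i}^2\ge1/2$ and $\norm{\sum_iu_i}^2\le\eta$.
\end{enumerate}
The idea is to take variables $Y_1,\dots,Y_d$ that nearly satisfy an additive relation, and to encode $Y_k$ so that it can be read only from all of $W_{D\setminus k}$.

\emph{The relation.} Let $\mu\ge1$ be the largest eigenvalue of $\mathrm{Id}-\Gamma$, with unit eigenvector $a$. For $0<t<1/\mu$, let $\xi$ be a centered Gaussian vector with the positive definite covariance $\mathrm{Id}-t(\mathrm{Id}-\Gamma)$. Choose $t$ so that $\Var(a^\top\xi)=1-t\mu<\eta$.

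For a prime $m$, cut $\R$ into $m$ intervals of standard Gaussian measure $1/m$, labeled by $\FF=\mathbb Z/m\mathbb Z$. Let $Y_i$ be the label of $\xi_i$, and let $u_i=a_i\E[\xi_i\mid Y_i]$. As $m\to\infty$, $u_i\to a_i\xi_i$ in $\LL$, so we can fix $m$ for which the two inequalities in (iii) hold. The density $h$ of $Y$ with respect to the uniform law on $\FF^d$ is positive and has uniform one-dimensional marginals. The maximal correlation of $Y_i$ and $Y_j$ is at most $t|\Gamma_{ij}|$.

\emph{The encoding.} We use the inner product, as in randomness extraction \cite{CG}. Let $\GG=\FF^n\times\FF^n\times\FF$ and $\tau(v,v',w)=v\cdot v'+w$. The map $\tau$ sends the uniform law on $\GG$ to the uniform law on $\FF$. Write $\mathrm e(x)=\exp(2\pi\sqrt{-1}\,x/m)$. For $\alpha\in\FF\setminus0$, every Fourier coefficient of $\mathrm e(\alpha\tau)$ has modulus at most $m^{-n}$, because averaging over $v$ leaves a single value of $v'$.

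Let $W_j=(W_{jk})_{k\ne j}\in\GG^{d-1}$, and from now on set
\[
Y_k=\tau\Big(\sum_{j\ne k}W_{jk}\Big).
\]
Under the uniform law $Q$ for $W$, the vector $Y$ is uniform. Give $W$ the law with density $h(Y)$ with respect to $Q$. Then $Y$ has density $h$, as before, and we regard $u_i$ as the same function of $Y_i$.

Under $Q$ and given $W_{D\setminus i}$, the variable $Y_i$ is fixed while the other $Y_k$ are independent and uniform. Since $h$ has uniform marginals, $W_{D\setminus i}$ is still uniform under the new law. Any $d-1$ inputs are thus independent, which proves (i). Moreover, $Y_i$ is a function of $W_{D\setminus i}$ that is uniform given $W_{D\setminus\{i,j\}}$, for each $j\ne i$. As $u_i$ is centered, $u_i\in V_{D\setminus i}$, which proves (iii).

\emph{The angles.} Comparable sets have $r_W=0$. So let $A\cup B=D$, with $I=A\setminus B$ and $J=B\setminus A$ non-empty, and fix the value of $W_{A\cap B}$. Then $W_I$ and $W_J$ are each uniform, with joint density $h(Y)$. Their maximal correlation is the norm of the integral operator with kernel
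\[
h(Y)-1=\sum_{\alpha\in\FF^d\setminus0}\hat h(\alpha)\prod_{k\in D}\mathrm e(\alpha_kY_k).
\]
Different $Y_k$ involve disjoint sets of variables $W_{jk}$. Each product is therefore a tensor product of kernels of norm at most $1$.

Suppose that $\alpha_k\ne0$ for some $k$ such that $I\setminus k$ and $J\setminus k$ are both non-empty. The $k$-th factor is then $\mathrm e(\alpha_k\tau(s+s'+s_0))$, where $s$ and $s'$ are uniformly distributed functions of $W_I$ and $W_J$, and $s_0$ is fixed. Its norm is the largest modulus of a Fourier coefficient of $\mathrm e(\alpha_k\tau)$, hence at most $m^{-n}$.

Since $\hat h(\alpha)=0$ when $\alpha$ has exactly one non-zero coordinate, other terms occur only if $I=\{i\}$, $J=\{j\}$ and $\alpha$ is supported on $\{i,j\}$. They add up to $h_{ij}(Y_i,Y_j)-1$, where $h_{ij}$ is the density of $(Y_i,Y_j)$. Here $Y_j$ and $Y_i$ are uniformly distributed functions of $W_i$ and $W_j$ respectively, so this kernel has norm at most $t|\Gamma_{ij}|$. Choosing $n$ with $m^{-n}\sum_\alpha|\hat h(\alpha)|\le(1-t)\varepsilon$ proves (ii).

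\emph{Conclusion.} Let $X'$ be the stack of $X$ and of independent inputs $W$ built for $\eta=1,\frac12,\frac13,\dots$ By Lemma~\ref{lme:stack}, $X'$ satisfies Assumption~\ref{a1}, and $\Delta'$ is as claimed. By (iii), $X'$ violates \eqref{eq:stab}.

By (i), a zero entry $\Delta(A,B)$ can change only if $A\cup B=D$ and the sets $I,J$ are non-empty. Such a zero means that $X_I$ and $X_J$ are independent given $X_{A\cap B}$. For $i\in I$ and $j\in J$, the inputs $X_i$ and $X_j$ are then independent given all the others, so $\Gamma_{ij}=0$. Hence $\Delta'=\Delta$ if $\Gamma$ has no zero entry.
\end{proof}

\section{Log-concave inputs}\label{sec:lc}

To go beyond Theorem~\ref{thm:main}, one must use more than the angles. Under log-concavity, the necessary condition $r(A,B)<1$ turns out to be sufficient.

\begin{thm}[Log-concave inputs]\label{thm:lc}
Let $X$ be a random vector with a log-concave density on $\R^d$. Then $X$ is decomposable if and only if $r(A,B)<1$ for all $A,B\subseteq D$, that is, if and only if no entry of $\Delta$ equals $-1$. In that case, the constant $\kappa$ in \eqref{eq:stab} can be chosen to depend only on $d$ and $\max_{A,B}r(A,B)$.
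\end{thm}

We use three facts about log-concave densities.
\begin{enumerate}
\item[(L1)] Their marginals are log-concave \cite{Prekopa}.
\item[(L2)] They are bounded by $Ce^{-c|x|}$ for some $C,c>0$. For mean zero and identity covariance, $C$ and $c$ depend only on the dimension \cite[Theorem~2]{KS}.
\item[(L3)] On $\R$, a log-concave density $\pi$ with distribution function $F$ satisfies $\pi\ge\min(F,1-F)\sup\pi$.
\end{enumerate}
The last fact holds because $F$ and $1-F$ are log-concave, so that $\pi/F$ is non-increasing and $\pi/(1-F)$ is non-decreasing. Below, $C$ and $c$ denote positive constants that may change from line to line. They depend only on the parameters $k$ and $r$ of the statements.

\subsection{Local scales and a Hardy inequality}

Let $q=e^{-U}$ be a log-concave density on $\R^k$ that is positive exactly on an open convex set $O$. For $x\in O$, $v\in\R^k$ and $S\subseteq\{1,\dots,k\}$, define
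\[
\delta_i(x)=\sup\{h\ge0:U(x\pm he_i)\le U(x)+1\},\qquad |v|_x=\sum_i\frac{|v_i|}{\delta_i(x)},\qquad\delta_S=\prod_{i\in S}\delta_i ,
\]
where the inequality is required for both signs. Then $0<\delta_i<\infty$. A line parallel to $e_i$ is called an \emph{$i$-line}.

\begin{lme}\label{lme:scale}
Let $x,z\in O$.
\begin{enumerate}
\item[(a)] If $|v|_x<1$, then $x+v\in O$ and $|U(x+v)-U(x)|\le|v|_x$.
\item[(b)] $\delta_j(z)\le\big(1+|z-x|_x+|U(z)-U(x)|\big)\,\delta_j(x)$.
\item[(c)] If $|z-x|_x\le1/4$, then $\delta_j(x)/2\le\delta_j(z)\le2\delta_j(x)$.
\item[(d)] On the intersection of $O$ with an $i$-line, the integral of $1/\delta_i$ diverges at both ends.
\end{enumerate}
\end{lme}
\begin{proof}[Proof of Lemma~\ref{lme:scale}]
(a) By convexity, $U(x+v)\le U(x)+1$ whenever $|v|_x<1$. Convexity along rays gives the upper bound, and $2U(x)\le U(x+v)+U(x-v)$ gives the lower bound.

(b) Let $s>|z-x|_x$, $\omega=|U(z)-U(x)|$, $\alpha=1/(1+s)$ and $x'=x-(z-x)/s$. Then $x=\alpha z+(1-\alpha)x'$ and $U(x')\le U(x)+1$. For $h<\delta_j(z)$, convexity gives $U(x\pm\alpha he_j)\le U(x)+1+\alpha\omega$. By convexity again, $\delta_j(x)\ge\alpha h/(1+\alpha\omega)=h/(1+s+\omega)$.

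(c) The upper bound follows from (a) and (b). For $h<\delta_j(x)/2$, (a) gives $U(z\pm he_j)\le U(x)+3/4\le U(z)+1$.

(d) At a finite end, $\delta_i$ is at most the distance to that end. Towards an infinite end, the slope of $U$ eventually exceeds a positive number, so $\delta_i$ is bounded.
\end{proof}

\begin{lme}\label{lme:hardy}
Let $\nu$ be integrable on $\R^k$ and vanish outside $O$. Suppose that, for each $i$, it has zero integral on almost every $i$-line. Let $\Phi_S$ be obtained by integrating $\nu$ from $-\infty$ to $x_i$ in each variable $i\in S$. Then $\Phi_S$ vanishes almost everywhere outside $O$, and
\[
\int_O\frac{\Phi_S^2}{\delta_S^2\,q}\le C\int_O\frac{\nu^2}{q}.
\]
\end{lme}
\begin{proof}[Proof of Lemma~\ref{lme:hardy}]
We argue by induction on $S$, starting from $\Phi_\emptyset=\nu$. Let $i\notin S$. By Fubini's theorem, on almost every $i$-line the function $\Phi_S$ is integrable, has zero integral, and has primitive $\Phi_{S\cup i}$. It also vanishes outside $O$. Fix such a line. Since $O$ meets it in an interval, $\Phi_{S\cup i}$ vanishes outside $O$ as well.

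Let $x\in O$ lie on the line. There is $e\in\{e_i,-e_i\}$ such that $U(x+te)>U(x)+1$ for all $t>\delta_i(x)$. By convexity and Lemma~\ref{lme:scale}(a),
\begin{equation}\label{eq:steep}
\omega(t):=U(x+te)-U(x)\ge t/\delta_i(x)-2\qquad(t\ge0).
\end{equation}
Let $\ell=\{x+te:t\ge0\}\cap O$ and $w=e^{U/4}/\delta_S$, and let $\mu$ be the finite measure with density $e^{-U/2}$ on the line. For $z=x+te\in\ell$, Lemma~\ref{lme:scale}(b) and \eqref{eq:steep} give
\[
w(x)/w(z)\le e^{-\omega(t)/4}(3+2|\omega(t)|)^{k}\le C .
\]
Also, \eqref{eq:steep} gives $\mu(\ell)\le C\delta_i(x)e^{-U(x)/2}$. Put $\varphi=w|\Phi_S|e^{U/2}$. Since $|\Phi_{S\cup i}(x)|\le\int_\ell|\Phi_S|$, we obtain
\[
\frac{\Phi_{S\cup i}(x)^2}{\delta_{S\cup i}(x)^2q(x)}\le C\Big(\frac1{\mu(\ell)}\int_\ell\varphi\,d\mu\Big)^2e^{-U(x)/2}.
\]
Consider the operator that averages $\varphi$ with respect to $\mu$ over the half-line to the right of $x$, or to its left. It has norm at most $2$ on $\LL(\mu)$: this is Hardy's inequality \cite{HLP}, after taking the mass of the half-line as the variable. Summing over both directions, the integral of the left-hand side along the line is at most $C\int\varphi^2d\mu=C\int\Phi_S^2/(\delta_S^2q)$. Integration over the lines completes the induction.
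\end{proof}

\subsection{Regularity of the conditional laws}

The next lemma is the only place where the bound on maximal correlations is used.

\begin{lme}\label{lme:plane}
Let $(T,Y)$ have a log-concave density $p$ on $\R^2$ and maximal correlation at most $r<1$. Suppose that $q(t)=\int p(t,y)\,dy$ is positive on $[-1,1]$ and satisfies $|\log q(t)-\log q(0)|\le|t|$ there. Let $F_t$ be the distribution function of $p(t,\cdot)/q(t)$. Then $\norm{F_t-F_0}_\infty\le C|t|$ for $|t|\le1/2$.
\end{lme}
\begin{proof}[Proof of Lemma~\ref{lme:plane}]
Let $g=p/\Prob(|T|\le1)$. Its restriction to the strip $|t|\le1$ is a log-concave density whose first marginal lies between $e^{-2}/2$ and $e^2/2$. After an affine change of $y$, there is $\beta\ge0$ such that, under this density, $y-\beta t$ is centered, has variance $1$, and is uncorrelated with $t$. The variance of $t$ lies between two absolute constants. Hence (L2) gives
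\begin{equation}\label{eq:env}
g(t,y)\le Ce^{-c|y-\beta t|}
\end{equation}
on the strip. As $\int g(\pm1,y)\,dy\ge c$, there are $y_\pm$ with $|y_\pm\mp\beta|\le C$ and $g(\pm1,y_\pm)\ge c$.

\emph{The slope $\beta$ is bounded.} We may assume that $\beta$ exceeds a large absolute constant. On the segment from $(-1,y_-)$ to $(1,y_+)$, we have $g\ge c$ and $|y-\beta t|\le C$. For every $|y|\le\beta/2$, this segment contains a point $(t_y,y)$. By \eqref{eq:env}, for a large absolute constant $K$,
\[
g(t_y\pm K/\beta,y)\le g(t_y,y)/e,
\]
where both points lie in the strip because $\beta$ is large. Log-concavity in $t$ then extends \eqref{eq:env}, with new constants, to the set $\Sigma=\{|t|\le1\}\cup\{|y|\le\beta/2\}$.

Let $\psi(t)=\max(1/2-|t|,0)$. The difference $\psi(t)-\psi(y/\beta)$ vanishes outside $\Sigma$ and is at most $|y-\beta t|/\beta$ in modulus. Therefore
\[
c\,(1-r^2)\le\frac{(1-r^2)\Var\psi(T)}{\Prob(|T|\le1)}\le\iint\big(\psi(t)-\psi(y/\beta)\big)^2g(t,y)\,dt\,dy\le\frac C{\beta^2}.
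\]
So $\beta\le C$, and hence $|y_\pm|\le C$.

\emph{Comparison of $F_t$ and $F_0$.} Let $0<t\le1/2$ and $\lambda(y)=(1-t)y+ty_+$. Log-concavity and \eqref{eq:env} give
\[
g(t,\lambda(y))\ge g(0,y)^{1-t}c^t\ge e^{-Ct}g(0,y).
\]
Integrating over $y\le a$ and over $y>a$, we get $|F_t(\lambda(a))-F_0(a)|\le Ct$ for every $a$. The density of $F_0$ is at most $Ce^{-c|y|}$, so $|F_0(\lambda(a))-F_0(a)|\le Ct$ as well. As $\lambda$ is onto, the claim follows. For $t<0$, use $y_-$ instead.
\end{proof}

\subsection{Proof of the characterization}

The following result takes the place of Lemma~\ref{lme:step}. We write $Z_{-i}=(Z_l)_{l\ne i}$.

\begin{prop}[Adding one input]\label{prop:add}
Let $(Z,Y)$ have a log-concave density $p$ on $\R^k\times\R$. Suppose that, for each $i$, the maximal correlation of $Z_i$ and $Y$ given $Z_{-i}$ is almost surely at most $r<1$. Then, for every $f\in\LL(Z)$,
\[
\dist\Big(f,\sum_i\LL(Z_{-i},Y)\Big)\ge c\,\dist\Big(f,\sum_i\LL(Z_{-i})\Big).
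\]
\end{prop}
\begin{proof}[Proof of Proposition~\ref{prop:add}]
Choose the version of $p$ that is positive exactly on an open convex set. By (L1), the preceding notation applies to $q(x)=\int p(x,y)\,dy$. For $x\in O$, let $F_x$ be the distribution function of $p(x,\cdot)/q(x)$. The proof has three steps.

\medskip
\textbf{A local lower bound.} Let $x\in O$ lie on an $i$-line for which the correlation bound holds. By Lemma~\ref{lme:scale}(a), Lemma~\ref{lme:plane} applies to the density proportional to $p(x+t\delta_i(x)e_i/2,y)$. Thus
\[
\norm{F_{x+he_i}-F_x}_\infty\le C|h|/\delta_i(x)\qquad\text{for }|h|\le\delta_i(x)/4 .
\]
For each $a$, the map $x\mapsto F_x(a)$ is continuous on $O$. This follows from (L2) and dominated convergence, since $p$ is continuous at $(x,y)$ for all but at most two values of $y$. By Lemma~\ref{lme:scale}(c), the estimate therefore extends to all $x\in O$ and $|h|\le\delta_i(x)/8$. Changing one coordinate at a time, we find $\varepsilon=\varepsilon(k,r)\in(0,1/16]$ such that $\norm{F_x-F_z}_\infty\le1/12$ whenever $|x-z|_z\le\varepsilon$.

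Let $\pi_z$ be the uniform density on the interval $J_z$ between the quantiles of orders $1/3$ and $2/3$ of $F_z$. If $|x-z|_z\le\varepsilon$, then $1/4\le F_x\le3/4$ on $J_z$, and $F_x$ gives $J_z$ mass at least $1/6$. By (L3),
\begin{equation}\label{eq:minor}
\pi_z(y)\le24\,p(x,y)/q(x)\qquad\text{for }|x-z|_z\le\varepsilon,\ y\in\R .
\end{equation}

\medskip
\textbf{A smooth kernel.} We glue the $\pi_z$ by a Whitney-type partition of unity, as in \cite[Section~1.4]{Hormander}. Let $\eta\ge0$ be smooth, supported in $[-\varepsilon/k,\varepsilon/k]$, and equal to $1$ on the middle half of this interval. For $x,z\in O$, set
\[
\eta_z(x)=\prod_i\frac1{\delta_i(z)}\,\eta\Big(\frac{x_i-z_i}{\delta_i(z)}\Big),\qquad
\chi(x,y)=\frac{\int_O\eta_z(x)\pi_z(y)\,dz}{\int_O\eta_z(x)\,dz}.
\]
Write $\partial_S=\prod_{i\in S}\partial/\partial x_i$. If $x$ is in the support of $\eta_z$, then $|x-z|_z\le\varepsilon$, so $\delta_i(z)$ and $\delta_i(x)$ agree within a factor $2$. This gives $\int|\partial_S\eta_z(x)|\,dz\le C/\delta_S(x)$, and justifies differentiation under the integrals. Restricting to the $z$ with $|z_i-x_i|\le\varepsilon\delta_i(x)/(4k)$ for all $i$ gives $\int\eta_z(x)\,dz\ge c$. Hence $\chi$ is smooth in $x$. By Leibniz' rule, \eqref{eq:minor} and Fubini's theorem,
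\begin{equation}\label{eq:chi}
|\partial_S\chi(x,y)|\le\frac{C\,p(x,y)}{\delta_S(x)q(x)},\qquad\int\partial_S\chi(x,y)\,dy=\mathbf 1_{\{S=\emptyset\}} .
\end{equation}

\medskip
\textbf{A dual witness.} After subtracting a projection, we may assume that $\E[f\mid Z_{-i}]=0$ for all $i$. Then $\nu=fq$ satisfies the hypotheses of Lemma~\ref{lme:hardy}, and $\int\nu^2/q=\norm f^2$. On $O\times\R$, define
\[
\Xi(x,y)=\sum_{S}\Phi_S(x)\,\partial_S\chi(x,y).
\]
By \eqref{eq:chi}, $\Xi$ vanishes wherever $p$ does. Let $\tilde f=(\Xi/p)(Z,Y)$. Lemma~\ref{lme:hardy} and \eqref{eq:chi} give $\norm{\tilde f}\le C\norm f$. Also $\int\Xi\,dy=\nu$, so that $\E[\tilde f\mid Z]=f$.

We claim that $\E[\tilde f\mid Z_{-i},Y]=0$ for each $i$. Let
\[
\Lambda=\sum_{S\not\ni i}\Phi_{S\cup i}\,\partial_S\chi .
\]
For almost every $(x_{-i},y)$, this function is locally absolutely continuous in $x_i$ on the interval where $x\in O$, with derivative $\Xi$. By \eqref{eq:chi}, Lemma~\ref{lme:hardy} and the Cauchy--Schwarz inequality, both $\Xi$ and $\Lambda/\delta_i$ are integrable on $O\times\R$, hence on almost every such interval. The integrability of $\Xi$ shows that $\Lambda$ has a limit at each end. The integrability of $\Lambda/\delta_i$ and Lemma~\ref{lme:scale}(d) show that both limits are zero. Thus $\int\Xi\,dx_i=0$, which proves the claim.

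For every $g\in\sum_i\LL(Z_{-i},Y)$, we conclude that $\norm f^2=\ip{\tilde f,f-g}\le C\norm f\norm{f-g}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lc}]
We first check Assumption~\ref{a1}, which makes the two forms of the condition equivalent. Suppose that $f(X_A)=g(X_B)$ almost surely. For almost every value of $X_{A\cap B}$, the conditional law of $(X_{A\setminus B},X_{B\setminus A})$ is equivalent to Lebesgue measure on an open convex set. By Fubini's theorem, $f$ is almost everywhere constant on each box inside this set, hence on the whole set by connectedness. So $f(X_A)\in H_{A\cap B}$.

Necessity is part of Theorem~\ref{thm:exact}. For sufficiency, let $r=\max_{A,B}r(A,B)<1$. Let $j\in B\subseteq D$ and $\emptyset\ne A\subseteq B\setminus j$, and put $R=B\setminus(A\cup j)$. For almost every value of $X_R$, the conditional law of $(X_A,X_j)$ satisfies the hypotheses of Proposition~\ref{prop:add}. This follows from (L1) and from Lemma~\ref{lme:cond} applied to the pairs $(B\setminus j,B\setminus i)$, $i\in A$. Squaring the conclusion and integrating it by Lemma~\ref{lme:cond}, we obtain
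\[
\dist(f,N_A^B)\ge c\,\dist(f,N_A^{B\setminus j})\qquad(f\in H_A).
\]
Removing the elements of $D\setminus A$ one at a time gives \eqref{eq:rho} with some $\rho<1$ that depends only on $d$ and $r$. Theorem~\ref{thm:exact} and \eqref{eq:rec} complete the proof.
\end{proof}

\section{Some observations}\label{sec:obs}

\subsection{Gaussian copulas and uniformly convex potentials}

\begin{coro}\label{cor:hess}
Let $X$ have density $e^{-U-U_0}$ on $\R^d$, where $U_0$ is bounded and measurable, $U$ is of class $C^2$, and $a\,\mathrm{Id}\preceq\nabla^2U\preceq b\,\mathrm{Id}$ for some $0<a\le b$. Then $X$ is decomposable. So is every random vector with continuous marginals and a non-degenerate Gaussian copula.
\end{coro}
\begin{proof}[Proof of Corollary~\ref{cor:hess}]
Multiplying the law by a function bounded above and away from zero preserves the spaces $H_A$ and $N_A^B$, and changes distances by bounded factors. By \eqref{eq:rho} and Theorem~\ref{thm:exact}, we may therefore take $U_0$ constant.

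Let $A,B$ be incomparable. Condition on $X_{A\cap B}$, and put $Z=X_{A\setminus B}$ and $Y=X_{D\setminus A}$. Both the law of $(Z,Y)$ and the law of $Y$ given $Z$ satisfy $\Var h\le a^{-1}\E|\nabla h|^2$ \cite{BL}. For bounded $g$, the function $\psi(z)=\E[g(Y)\mid Z=z]$ has gradient $-\Cov(g(Y),\nabla_zU\mid Z=z)$. Since $\nabla_zU$ is $b$-Lipschitz in $y$, we get $|\nabla\psi|^2\le(b^2/a)\Var(g(Y)\mid Z)$. Hence
\[
\Var\psi(Z)\le(b/a)^2\big(\Var g(Y)-\Var\psi(Z)\big).
\]
Thus $r(A,B)^2\le b^2/(a^2+b^2)$, and Theorem~\ref{thm:lc} applies. Finally, a vector with continuous marginals and a Gaussian copula generates the same $\sigma_A$ as the underlying Gaussian vector.
\end{proof}

\begin{coro}
No condition on $\Delta$ is necessary and sufficient for decomposability, even for $d=3$ and under Assumption~\ref{a1}.
\end{coro}
\begin{proof}
Take a Gaussian vector in $\R^3$ whose precision matrix has unit diagonal and off-diagonal entries $1/2$. It is decomposable. The off-diagonal entries of $\Gamma$ equal $-1/2$, so $\Gamma$ is singular. Theorem~\ref{thm:main}(c) provides non-decomposable inputs with the same $\Delta$.
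\end{proof}

\subsection{Comparison with earlier conditions}

Let $X$ be Gaussian with all correlations equal to $t\in[0,1)$. The correlation of two inputs given $s$ others is $t/(1+st)$. So the least eigenvalue of $\Gamma$ is $(1-t)/(1+(d-2)t)$, which is always positive. On the other hand, $r(A,B)\ge t/(1+(d-2)t)$ for all incomparable $A,B$. Testing $\Delta$ on the indicator of the sets of size $\lfloor d/2\rfloor$ shows that the assumption of \cite{IBGIL} requires
\[
t<\Big[\tbinom d{\lfloor d/2\rfloor}-d+1\Big]^{-1},
\]
which is $1/243$ for $d=10$.

The condition of \cite{CGP} says that, for some $m>0$ and all $A$, the law of $X$ dominates $m$ times the product of the laws of $X_A$ and $X_{D\setminus A}$. Under this product, $V_A$ is orthogonal to every $H_{D\setminus i}$ with $i\in A$. Hence $1-\rho_A^2\ge m$, and Theorem~\ref{thm:exact} recovers their decomposition.

\subsection{Size of the sensitivity indices}

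Suppose that $A\neq\emptyset$ and that $G(X)$ has no component indexed by a strict superset of $A$. Under the hypotheses of Theorem~\ref{thm:main}(a), apply \eqref{eq:rec} to the centered output. This bounds the structural index $\Var G_A(X_A)$ of \cite{IBGIL}:
\[
\Var G_A(X_A)\le\frac{\det\Gamma_A\,\det\Gamma_{D\setminus A}}{\det\Gamma}\,\Var G(X).
\]
By Theorem~\ref{thm:main}(b), the constant cannot be improved.

\section{Analytical illustration with ternary inputs}\label{sec:ex}

We show that log-concavity in Theorem~\ref{thm:lc} cannot be replaced by positivity of the density. Let $T$ be uniform on $(0,1)$. Let $S\in\mathbb Z/3\mathbb Z$ satisfy $\Prob(S=0\mid T)=T/3$, the two other values being equally likely given $T$. Let $(X_1,X_2)$ be uniform on $(\mathbb Z/3\mathbb Z)^2$ and independent of $(S,T)$. Set
\[
X_3=S-X_1-X_2,\qquad X_4=T .
\]
The law of $X$ is symmetric in the first three inputs. It has a bounded positive density with respect to the uniform product measure $Q$, so Assumption~\ref{a1} holds.

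All the $r(A,B)$ are less than one. If $4\notin A\cap B$, then $H_A$ or $H_B$ has finite dimension, and $c(H_A,H_B)<1$ by compactness. If $4\in A\cap B$ and $A\cup B\ne D$, the inputs involved are independent. In the remaining incomparable cases, the conditional density depends only on a sum of two uniform elements of $\mathbb Z/3\mathbb Z$. The conditional maximal correlation is then $|\E[e^{2\pi\sqrt{-1}S/3}\mid T]|=(1-T)/2\le1/2$.

Now let $g(x)=\cos(2\pi x/3)$, and consider the model
\[
G(X)=\frac{g(X_1-X_2)+g(X_2-X_3)+g(X_3-X_1)}{\sqrt T}=\frac{3\,g(X_2-X_3)\,\mathbf 1_{\{S=0\}}}{\sqrt T}.
\]
The two expressions agree because the three arguments of $g$ are $X_2-X_3+lS$ for $l=0,1,2$. The second expression gives $\E[G(X)^2]=3/2$. The first, multiplied by $\mathbf 1_{\{T>1/n\}}$ with $n\to\infty$, shows that $G(X)\in N_D^D$.

If $G(X)$ had a representation \eqref{eq:hdmr}, we would thus have $G_D=0$. Every element of $H_A$ with $A\ne D$ is square-integrable under $Q$, since $X_A$ is either uniform or finitely valued. So $G$ would be square-integrable under $Q$. This is false, because $\int_0^1dt/t=\infty$. Hence this model has no Hoeffding decomposition.

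\section{Discussion and future work}\label{sec:disc}

The first open question is quantitative. The bound \eqref{eq:det} is optimal for each $\rho_A$, but we do not claim that the constant $\kappa$ obtained from it through \eqref{eq:rec} is optimal, and we do not know the best $\kappa$ for a given $\Gamma$. The constants in Theorem~\ref{thm:lc} have not been made explicit. Both matter for estimation, since $\kappa$ governs how an error in the model propagates to its components.

The second question concerns exact conditional independence. When $\Gamma$ has zero entries, Theorem~\ref{thm:main}(c) reproduces some zeros of $\Delta$ only up to $\varepsilon$. We do not know whether they can always be preserved.

Finally, log-concavity enters the proof of Theorem~\ref{thm:lc} through a Hardy inequality and a local lower bound on conditional densities. It would be useful to establish analogues for heavy-tailed families and for vector-valued inputs.

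\end{document}
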